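# Expansions of proper localities by normal forms

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of Theorem A of Chermak's *Discrete localities II* [Ch3]. The setting is the theory of Chermak and Gonzalez [CG], from which we take only Sylow's theorem and the formal properties listed in 1.1. No result of [Ch3] is used.

Theorem A settles two questions about a proper locality.

1. Can the set of objects be enlarged without changing the fusion system, and in how many ways?
2. What does such an enlargement do to the partial normal subgroups?

Let $(\mathcal L,\Delta,S)$ be a locality; the axioms are recalled in Section 1. For a word $w$ in the free monoid $\mathbf W(\mathcal L)$, let $S_w$ be the set of elements of $S$ that remain in $S$ under successive conjugation by the letters of $w$. Let $c_w:x\mapsto x^w$ be the resulting map $S_w\to S$. The restrictions of the maps $c_w$ are the morphisms of the fusion system $\mathcal F=\mathcal F_S(\mathcal L)$, and $\mathcal L$ is called a locality *on* $\mathcal F$.

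A non-empty set of subgroups of $S$ is *$\mathcal F$-closed* if it is closed under $\mathcal F$-conjugation and under passage to overgroups in $S$. For an $\mathcal F$-closed subset $\Delta_0$ of $\Delta$, the *restriction* $\mathcal L|_{\Delta_0}$ is the set $\{g\in\mathcal L\mid S_g\in\Delta_0\}$, with the product confined to the words $w$ such that $S_w\in\Delta_0$. A locality is an *expansion* of each of its restrictions. The remaining terms are defined after the statements.

**Theorem A1.** *Let $(\mathcal L,\Delta,S)$ be a proper locality on $\mathcal F$, and let $\Delta^+$ be $\mathcal F$-closed with $\Delta\subseteq\Delta^+\subseteq\mathcal F^s$.*

*(a) $\mathcal L$ has an expansion $(\mathcal L^+,\Delta^+,S)$ which is a proper locality on $\mathcal F$. The inclusion $\mathcal L\to\mathcal L^+$ is a homomorphism, and $\mathcal L$ generates $\mathcal L^+$ as a partial group.*

*(b) If $(\widetilde{\mathcal L},\Delta^+,S)$ is also an expansion of $\mathcal L$ and a proper locality on $\mathcal F$, then exactly one homomorphism $\mathcal L^+\to\widetilde{\mathcal L}$ extends the identity map of $\mathcal L$, and it is an isomorphism.*

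**Theorem A2.** *In the situation of Theorem A1, each partial normal subgroup $\mathcal N$ of $\mathcal L$ equals $\mathcal N^+\cap\mathcal L$ for a unique partial normal subgroup $\mathcal N^+$ of $\mathcal L^+$. We have $S\cap\mathcal N^+=S\cap\mathcal N$, and $\mathcal N\mapsto\mathcal N^+$ is an inclusion-preserving bijection between the two sets of partial normal subgroups.*

Set $\Omega=\{S_w\mid w\in\mathbf W(\mathcal L)\}$. For $X\le S$, let $X^\star$ be the smallest member of $\Omega$ containing $X$, and let $\dim X$ be the greatest length of a chain in $\Omega$ ending at $X^\star$.

The fusion system $N_{\mathcal F}(X)$ on $N_S(X)$ consists of the restrictions of the maps $c_w$ with $X^w=X$. We write $O_p(N_{\mathcal F}(X))$ for the largest $Q\trianglelefteq N_S(X)$ such that each morphism $Y\to Z$ of $N_{\mathcal F}(X)$ extends in $N_{\mathcal F}(X)$ to a morphism $YQ\to ZQ$ taking $Q$ onto $Q$. This group contains $X$.

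**Definition 0.1.** A subgroup $X\le S$ is *fully normalized* if $\dim N_S(X)\ge\dim N_S(Y)$ for all $\mathcal F$-conjugates $Y$ of $X$. It is *centric* if $C_S(Y)\le Y$ for all such $Y$. We write $X\in\mathcal F^s$ if $X$ has a fully normalized conjugate $R$ for which $O_p(N_{\mathcal F}(R))$ is centric. We write $X\in\mathcal F^{cr}$ if $X$ is centric and has a fully normalized conjugate $R$ with $O_p(N_{\mathcal F}(R))=R$.

**Definition 0.2.** A group $G$ is of *characteristic $p$* if $C_G(O_p(G))\le O_p(G)$. The locality $\mathcal L$ is *proper* if:

- (PL1) $\mathcal F^{cr}\subseteq\Delta$;
- (PL2) $N_{\mathcal L}(P)$ is of characteristic $p$ for all $P\in\Delta$;
- (PL3) $P<N_Q(P)$ whenever $P<Q\le S$.

In [Ch3] it is left tacit that the expansion in A1(b) is on $\mathcal F$, and that the one in A2 is proper and on $\mathcal F$. These conditions are explicit in the finite version [Ch2], and they cannot be dropped. For example, let $\mathcal L=S$ be a Sylow $2$-subgroup of $G=\mathrm{Sym}(4)$, with $\Delta=\{S\}$ and $\Delta^+=\{O_2(G),S\}$. Then both $S$ and $G$ are proper expansions of $\mathcal L$. Similarly, $\mathrm{Sym}(3)$ with $\Delta^+=\{1,S\}$ shows that A2 needs properness.

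Expansions of localities originate in [Ch1, Section 5]. For finite localities, Theorem A1 is proved in [Ch2] (see also [He1]), and Theorem A2 in [Ch2]. Henke [He2, Theorem C] gave a second proof of the finite case of A2, based on a lemma about extending homomorphisms and on the construction in [Ch1, Theorem 5.14].

Several ingredients below come from these sources. The description of new elements by triples is Chermak's, and our 2.2–2.4 are versions of [Ch3, 4.5 and 7.1]. Lemma 3.4 is a groupoid form of Henke's [He2, Lemma 3.1]. Lemma 1.3 is the usual application of Thompson's $A\times B$ argument, and 4.2(c) is the Frattini lemma with Stellmacher's splitting lemma [CG, Section 4]. All are proved here.

The proof is shorter for four reasons.

- Each new element has a single normal form, and products are computed in an explicit groupoid. No equivalence relation on triples and no pushout of partial groups is needed.
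- One lemma (1.4), extending [He1, Proposition 5] and [Ch3, 6.2], shows that the new normalizers are groups and also yields generation and uniqueness.
- $\mathcal N^+$ is the kernel of a functor between groupoids. Maximal cosets and quotient localities do not appear.
- All subgroups of one dimension are adjoined together, so a finite induction replaces Zorn's lemma and direct limits.

The saturation theorem of [Ch3] (Theorem B there) is a separate result, which we neither use nor reprove.

## Section 1: Localities

A *partial group* is a set $\mathcal L$ with an involution $g\mapsto g^{-1}$ and a product $\Pi:\mathbf D\to\mathcal L$, where $\mathbf D\subseteq\mathbf W(\mathcal L)$, such that:

- (P1) $\mathcal L\subseteq\mathbf D$, $\Pi$ is the identity on $\mathcal L$, and $u\circ v\in\mathbf D$ implies $u,v\in\mathbf D$;
- (P2) if $u\circ v\circ w\in\mathbf D$, then $u\circ(\Pi(v))\circ w$ lies in $\mathbf D$ and has the same product;
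- (P3) if $w\in\mathbf D$, then $w^{-1}\circ w$ lies in $\mathbf D$ and has product $\mathbf 1=\Pi(\emptyset)$.

A *partial subgroup* is closed under inversion and under all defined products. It is *normal* if it is closed under all defined conjugations $x^g=\Pi(g^{-1},x,g)$. It is a *subgroup* if all words in its elements lie in $\mathbf D$.

Let $S$ be a subgroup of $\mathcal L$, and let $\Delta$ be a set of subgroups of $S$, called *objects*, with $S\in\Delta$. Then $(\mathcal L,\Delta,S)$ is a *locality* if:

- (O1) $(g_1,\dots,g_n)\in\mathbf D$ if and only if there are objects $P_0,\dots,P_n$ with $P_{i-1}^{g_i}=P_i$ for all $i$ (the word is then in $\mathbf D$ *via* $P_0$);
- (O2) a subgroup of $S$ containing a subgroup $P^g$, with $P\in\Delta$, is an object;
- (L1) subgroups of $\mathcal L$ are countable and locally finite;
- (L2) $S$ is a maximal $p$-subgroup of $\mathcal L$;
- (L3) the lengths of chains in $\Omega$ are bounded.

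Maps and arrows are composed from left to right. The following facts are from [CG, Sections 2 and 3].

**Lemma 1.1.** *Let $(\mathcal L,\Delta,S)$ be a locality.*

*(a) Each $S_w$ is a subgroup, and $c_w:S_w\to S_{w^{-1}}$ is an isomorphism with inverse $c_{w^{-1}}$. We have $w\in\mathbf D$ if and only if $S_w\in\Delta$. In that case $S_w\le S_{\Pi(w)}$, and $c_{\Pi(w)}$ extends $c_w$.*

*(b) For $P\in\Delta$, the normalizer $N_{\mathcal L}(P)$ is a subgroup. If $P\le S_g$, then conjugation by $g$ is an isomorphism $N_{\mathcal L}(P)\to N_{\mathcal L}(P^g)$. These isomorphisms compose according to the product in $\mathcal L$.*

*(c) $\Omega$ is closed under intersection and $\mathcal F$-conjugation. If $X\le S_w$, then $X^\star\le S_w$, $(X^\star)^w=(X^w)^\star$ and $\dim X^w=\dim X$. If $X\le Y$, then $\dim X\le\dim Y$, with equality only if $Y\le X^\star$.*

*(d) Restrictions of $\mathcal L$ are localities. Restricting does not change $S_g$, $c_g$ or $N_{\mathcal L}(P)$ for the elements $g$ and objects $P$ that are retained.*

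*(e) If $P\in\Delta$ and $X$ is a $p$-subgroup of $N_{\mathcal L}(P)$, then $X^g\le S$ for some $g$ with $P\le S_g$.*

Part (e) is Sylow's theorem [CG, 3.8], applied to $XP$. Parts (a)–(c) will often be used without comment. **From now on, $(\mathcal L,\Delta,S)$ is a locality on $\mathcal F$, and $S$ satisfies (PL3).**

**Lemma 1.2.** *Every subgroup $H$ of $\mathcal L$ normalizes a member of $\Delta\cap\Omega$.*

*Proof.* The groups $S_w$ with $w\in\mathbf W(H)$ are objects, and $S_u\cap S_w=S_{u\circ u^{-1}\circ w}$. By (L3) there is a smallest one, $P$. For $h\in H$ and $w\in\mathbf W(H)$ we have $P\le S_{(h)\circ w}$, so $P^h\le S_w$. Thus $P^h\le P$, and the same holds for $h^{-1}$. ∎

**Lemma 1.3.** *Let $P\in\Delta$, and suppose that $G=N_{\mathcal L}(P)$ is of characteristic $p$. Then so is $H=N_G(U)$, for every $p$-subgroup $U$ of $G$.*

*Proof.* Let $a\in C_H(O_p(H))$ have order prime to $p$. Set $X=O_p(G)U$ and $C=C_X(a)$. We have $N_X(U)\le O_p(H)$, so $U\le N_X(U)\le C$, and hence $C_X(C)\le C$.

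For $x\in N_X(C)$, the elements $x$ and $x^a$ act alike on $C$. So $x^a=zx$ with $z\in C$, and then $x^{a^k}=z^kx$ for all $k$. Taking $k=|a|$ gives $z=1$. Thus $N_X(C)=C$.

By 1.1(e), $X$ embeds in $S$, so $C=X$ by (PL3). Therefore $a\in C_G(O_p(G))\le O_p(G)$, and $a=1$. It follows that $C_H(O_p(H))$ is a normal $p$-subgroup of $H$. ∎

**Lemma 1.4.** *Assume (PL2). Let $\mathcal H$ be a subset of $\mathcal L$ which contains $S$ and is closed under inversion. Suppose that every morphism of $\mathcal F$ is a restriction of some $c_w$ with $w\in\mathbf W(\mathcal H)$. Then every $g\in\mathcal L$ equals $\Pi(w)$ for some $w\in\mathbf W(\mathcal H)$ with $S_w=S_g$.*

*Proof.* Set $P=S_g$. By 1.1(e), $P$ has a conjugate $R$ such that $Y=O_p(N_{\mathcal L}(R))$ lies in $S$. Choose $u,v\in\mathbf W(\mathcal H)$ with $P^u=R=(P^g)^v$, and set
$$m=\Pi(u^{-1}\circ(g)\circ v)\in N_{\mathcal L}(R).$$
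Choose $t\in\mathbf W(\mathcal H)$ such that $c_t$ agrees with $c_m$ on $Y$. As $R\le Y$, we have $\Pi(t)\in N_{\mathcal L}(R)$, and $z=m\Pi(t)^{-1}$ centralizes $Y$. So $z\in Y\le S$ by (PL2). The word $w=u\circ(z)\circ t\circ v^{-1}$ lies in $\mathbf W(\mathcal H)$, is in $\mathbf D$ via $P$, and has product $g$. Finally $P\le S_w\le S_g=P$. ∎

## Section 2: Normalizers

**Definition 2.1.** A subgroup $U\le S$ is *admissible* if every subgroup of $S$ that properly contains an $\mathcal F$-conjugate of $U$ is an object.

Objects are admissible. By (PL3):
$$\text{if $U$ is admissible and } U\le P\in\Delta, \text{ then } N_P(U)\in\Delta.\tag{$*$}$$

**Lemma 2.2.** *Let $R$ be admissible and fully normalized, and set $A=N_S(R)$. Let $\mathcal H$ be a partial subgroup with $A\subseteq\mathcal H\subseteq N_{\mathcal L}(R)$, and set $\Delta_R=\{P\in\Delta\mid R\le P\le A\}$. Then $(\mathcal H,\Delta_R,A)$ is a locality.*

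*Proof.* If $w\in\mathbf W(\mathcal H)\cap\mathbf D$, then $S_w\cap A$ lies in $\Delta_R$ by $(*)$, and so do its successive conjugates. This gives (O1), while (O2) and (L1) are inherited from $\mathcal L$. The poset in (L3) consists of groups $X=S_w\cap A$. These satisfy $X=X^\star\cap A$, so that poset embeds in $\Omega$.

Let $X$ be a $p$-subgroup of $\mathcal H$ containing $A$. By 1.2 and 1.1(e), conjugation by some $g\in\mathcal L$ embeds $X$ in $S$. Then
$$A^g\le X^g\le N_S(R^g)\quad\text{and}\quad \dim N_S(R^g)\le\dim A=\dim A^g.$$
Hence $X^g\le(A^g)^\star\le S_{g^{-1}}$. So $X\le S$ and $X=A$, proving (L2). ∎

**Lemma 2.3.** *Let $R$ be admissible and fully normalized, and let $U$ be an $\mathcal F$-conjugate of $R$. Then there is $x\in\mathcal L$ with $N_S(U)\le S_x$ and $U^x=R$.*

*Proof.* Suppose first that $U^f=R$ for some $f\in\mathcal L$. Choose $f$ so that the object $P=N_{S_f}(U)$ has the greatest possible dimension, and set $B=N_{N_S(U)}(P)$. Then $B^f$ is a $p$-subgroup of $N_{\mathcal L}(P^f)\cap N_{\mathcal L}(R)$.

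Apply 1.1(e) in the locality $N_{\mathcal L}(R)$ given by 2.2. This yields $m\in N_{\mathcal L}(R)$ with $P^f\le S_m$ and $(B^f)^m\le S$. Now $(f,m)\in\mathbf D$ via $P$, $U^{fm}=R$, and $B\le N_{S_{fm}}(U)$. By the choice of $f$ we have $\dim B=\dim P$, so $B\le P^\star\le S_f$. Thus $B=P$, and $P=N_S(U)$ by (PL3).

In general, $U^w=R$ for some word $w$, and we induct on its length. The empty word is trivial. If $f$ is the first letter of $w$, induction gives an element $x$ as required for $U^f$. Then $(f,x)\in\mathbf D$ via $N_{S_f}(U)$ and $U^{fx}=R$, so the first case applies. ∎

**Proposition 2.4.** *Let $\mathcal L$ be proper, and let $U\in\mathcal F^s\setminus\Delta$ be admissible. Then $U$ has a fully normalized conjugate $R$ such that $N_{\mathcal L}(R)$ is a subgroup of characteristic $p$.*

*Proof.* Choose a fully normalized conjugate $R$ for which $Q=O_p(N_{\mathcal F}(R))$ is centric. If $Q=R$, then $R\in\mathcal F^{cr}\subseteq\Delta$, which is false. So $Q>R$ and $Q\in\Delta$. Then $M=N_{\mathcal L}(Q)\cap N_{\mathcal L}(R)$ is a subgroup containing $N_S(R)$, and it is of characteristic $p$ by 1.3.

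By 2.2 and 1.3, $N_{\mathcal L}(R)$ is a locality satisfying (PL2). Each morphism of its fusion system belongs to $N_{\mathcal F}(R)$, so is a restriction of some $c_w$ with $Q^w=Q$ and $R^w=R$. For such $w$ we have $w\in\mathbf D$ and $\Pi(w)\in M$. By 1.4, applied in $N_{\mathcal L}(R)$, every element of $N_{\mathcal L}(R)$ is a product of elements of $M$. Thus $N_{\mathcal L}(R)=M$. ∎

## Section 3: Expansions

The following is assumed in this section and the next.

**Hypothesis 3.1.** $\mathcal L$ is proper, $\Delta^+$ is $\mathcal F$-closed with $\Delta\subseteq\Delta^+\subseteq\mathcal F^s$, and every member of $\mathcal R=(\Delta^+\cap\Omega)\setminus\Delta$ is admissible.

In particular, no member of $\mathcal R$ properly contains another.

**Theorem 3.2.** *(a) $\mathcal L$ has an expansion $(\mathcal L^+,\Delta^+,S)$ which is proper, is on $\mathcal F$, and has the same poset $\Omega$ as $\mathcal L$.*

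*(b) If $(\widetilde{\mathcal L},\Delta^+,S)$ is an expansion of $\mathcal L$ on $\mathcal F$ which satisfies (PL2), then the identity map of $\mathcal L$ extends to an isomorphism $\mathcal L^+\to\widetilde{\mathcal L}$.*

The proof occupies the rest of the section. In each $\mathcal F$-conjugacy class in $\mathcal R$, fix a representative $R$ as in 2.4. For each $U$ in the class, fix $x_U\in\mathcal L$ with $N_S(U)\le S_{x_U}$ and $U^{x_U}=R$, taking $x_R=\mathbf 1$. Below, $U$ and $V$ denote members of $\mathcal R$, $R$ is the representative of their class, and $M$ is the group $N_{\mathcal L}(R)$.

Let $\mathcal G$ be the groupoid with object set $\mathcal R$ in which the arrows $U\to V$, for conjugate $U$ and $V$, are the triples $(U,m,V)$ with $m\in M$. Arrows are composed by multiplying middle entries. To an arrow we attach a word:
$$\gamma=(U,m,V)\quad\longmapsto\quad\widehat\gamma=(x_U,m,x_V^{-1})\in\mathbf W(\mathcal L).$$
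Conversely, if $f\in\mathcal L$, $U\le S_f$ and $V=U^f$, we define the arrow
$$f_U=(U,\;x_U^{-1}fx_V,\;V).$$
The middle product is defined via $N_{S_f}(U)^{x_U}$, by $(*)$. For a word $w$ with $U\le S_w$, let $w_U:U\to U^w$ be the composite of the arrows of its letters, taken at the successive conjugates of $U$.

**Lemma 3.3.**

*(a) If $w\in\mathbf D$ and $U\le S_w$, then $\Pi(w)_U=w_U$.*

*(b) $(\widehat\gamma)_U=\gamma$ for every arrow $\gamma$ with source $U$.*

*(c) If $\gamma=f_U$, then $\widehat\gamma\in\mathbf D$ and $\Pi(\widehat\gamma)=f$.*

*Proof.* Let $w=(f_1,\dots,f_n)$, let $U=U_0,\dots,U_n$ be the successive conjugates of $U$, and write $x_i=x_{U_i}$. The word
$$(x_0^{-1},f_1,x_1,\;x_1^{-1},f_2,x_2,\;\dots,\;x_{n-1}^{-1},f_n,x_n)$$
is in $\mathbf D$ via $N_{S_w}(U)^{x_0}$. Evaluating it in two ways gives (a).

For (b), the three letters of $\widehat\gamma$ have arrows $(U,\mathbf 1,R)$, $(R,m,R)$ and $(R,\mathbf 1,V)$. For (c), the word $(x_U,x_U^{-1},f,x_V,x_V^{-1})$ is in $\mathbf D$ via $N_{S_f}(U)$. ∎

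**Lemma 3.4.** *Let $\mathcal K$ be a groupoid with a chosen object $\overline U$ for each $U\in\mathcal R$. Suppose given arrows $\phi(f,U):\overline U\to\overline{U^f}$, for $f\in\mathcal L$ and $U\le S_f$, such that*
$$\phi(f,U)\,\phi(f',U^f)=\phi(ff',U)\quad\text{whenever }(f,f')\in\mathbf D\text{ and }U\le S_{(f,f')}.$$
*Then there is a functor $\Phi:\mathcal G\to\mathcal K$ with $\Phi(f_U)=\phi(f,U)$ for all such $f$ and $U$.*

*Proof.* Set $\Phi(U,m,V)=\phi(x_U,U)\,\phi(m,R)\,\phi(x_V,V)^{-1}$. This is a functor because $M$ is a subgroup. The hypothesis gives $\phi(x_V,V)^{-1}=\phi(x_V^{-1},R)$, and then $\Phi(f_U)=\phi(f,U)$ by 3.3(c). ∎

Taking $\phi(f,U)=c_f|_U$, we see that *the restriction of $c_w$ to $U$ depends only on $w_U$.*

**(3.5) The construction.** Call an arrow $\gamma:U\to V$ *new* if $\widehat\gamma\notin\mathbf D$. Since $U$ is admissible, this means that $S_{\widehat\gamma}=U$. By 3.3, the arrows that are not new are exactly those of the form $f_U$, and $f_U$ determines $f$.

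Let $\mathcal L^+$ be the disjoint union of $\mathcal L$ and the set of new arrows, with the inversions of $\mathcal L$ and $\mathcal G$. For $v\in\mathbf W(\mathcal L^+)$, let $\widehat v\in\mathbf W(\mathcal L)$ be obtained by replacing each new letter $\gamma$ by $\widehat\gamma$. Define $S_v$, $c_v$ and $v_U$ to be $S_{\widehat v}$, $c_{\widehat v}$ and $(\widehat v)_U$. Lemma 3.7 will show that $S_v$ and $c_v$ have their usual meaning. By 3.3:

**(1)** The map $g\mapsto g_U$ is a bijection from $\{g\in\mathcal L^+\mid U\le S_g\}$ to the set of arrows with source $U$.

Set $\mathbf D^+=\{v\mid S_v\in\Delta^+\}$, and let $v\in\mathbf D^+$. As $S_v\in\Omega$, there are two cases.

- If $S_v\in\Delta$, then $v$ has no new letters and $v\in\mathbf D$. Put $\Pi^+(v)=\Pi(v)$.
- If $S_v=U\in\mathcal R$, let $\Pi^+(v)$ be the element $g$ with $g_U=v_U$.

By 1.1(a) and 3.3(a) in the first case, and by the remark following 3.4 in the second:

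**(2)** $S_v\le S_{\Pi^+(v)}$, the map $c_{\Pi^+(v)}$ extends $c_v$, and $\Pi^+(v)_U=v_U$ for every $U\in\mathcal R$ contained in $S_v$.

**Lemma 3.6.** *$\mathcal L^+$ is a partial group, and the inclusion $\mathcal L\to\mathcal L^+$ is a homomorphism.*

*Proof.* (P1) holds because $\Delta^+$ is $\mathcal F$-closed. Let $u\circ v\circ w\in\mathbf D^+$. If this word is in $\mathbf D$, then (P2) holds in $\mathcal L$. Otherwise $S_{u\circ v\circ w}=U\in\mathcal R$. By (2), $U\le S_{u\circ(\Pi^+(v))\circ w}$, and the two words have the same arrow at $U$. Their products are then equal by (1) and (2).

For (P3), note that $S_{v^{-1}\circ v}=(S_v)c_v$. If this group is some $V\in\mathcal R$, then $(v^{-1}\circ v)_V$ is the identity arrow $\mathbf 1_V$. The last assertion is clear. ∎

**Lemma 3.7.** *Let $g\in\mathcal L^+$ and $s\in S$, and set $v=(g^{-1},s,g)$. Then $s\in S_g$ if and only if $v\in\mathbf D^+$ and $\Pi^+(v)\in S$. In that case $\Pi^+(v)=sc_g$.*

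*Proof.* For $t\in S$, the words $(t,g)$ and $(g,t)$ lie in $\mathbf D^+$, and (2) gives $(S_g)^{t^{-1}}\le S_{tg}$ and $S_g\le S_{gt}$. Multiplying back by $t^{-1}$ shows that these are equalities. If $v\in\mathbf D^+$ and $\Pi^+(v)=t\in S$, then $sg=gt$, and so $s$ normalizes $S_g$. This is also true when $s\in S_g$. We may therefore assume that $s\in N_S(S_g)$, so that $S_v=(S_g)c_g$ and $v\in\mathbf D^+$.

If $g\in\mathcal L$, then $v\in\mathbf D$ and there is nothing to prove. Let $g=(U,m,V)$ be new. Then $v_V=(V,(s^{x_U})^m,V)$. By (1), an element $t\in S$ equals $\Pi^+(v)$ if and only if
$$t\in N_S(V)\quad\text{and}\quad t^{x_V}=(s^{x_U})^m.$$
Since $N_S(U)\le S_{x_U}$ and $N_S(V)\le S_{x_V}$, this says exactly that $s\in S_{\widehat g}$ and $t=sc_{\widehat g}$. ∎

*Proof of 3.2(a).* By 3.7, $S_v$ and $c_v$ describe conjugation in $\mathcal L^+$. So $\mathcal L^+$ has the same $\mathcal F$ and $\Omega$ as $\mathcal L$, and it satisfies (O1), (O2) and (L3). Its restriction to $\Delta$ is $\mathcal L$.

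For $P\in\Delta$ we have $N_{\mathcal L^+}(P)=N_{\mathcal L}(P)$. The arrows $(R,m,R)=m_R$ are not new, so $N_{\mathcal L^+}(R)=M$. For $g\in N_{\mathcal L^+}(U)$, the middle entry of $g_U$ is $g^{x_U}$, and $g\mapsto g^{x_U}$ is an isomorphism $N_{\mathcal L^+}(U)\to M$.

The proof of 1.2 applies to $\mathcal L^+$, and shows that each subgroup $X$ normalizes some $P\in\Delta\cup\mathcal R$. This gives (L1). Suppose that $X$ is a $p$-group containing $S$. If $P\in\Delta$, then $X\le\mathcal L$ and $X=S$. If $P=U\in\mathcal R$, then $S=N_S(U)\le S_{x_U}$, and $S^{x_U}=S$ by 1.1(c). So $X^{x_U}$ is a $p$-subgroup of $\mathcal L$ containing $S$, and again $X=S$. Thus $\mathcal L^+$ is a locality.

Conditions (PL1) and (PL3) depend only on $\mathcal F$, $\Omega$ and $S$, and they persist. For $P\in\Delta^+$ we have $P^\star\in\Delta\cup\mathcal R$, so $N_{\mathcal L^+}(P^\star)$ is of characteristic $p$. By 1.1(c), $N_{\mathcal L^+}(P)$ is the normalizer of $P$ in this group. Now 1.3 gives (PL2). ∎

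*Proof of 3.2(b).* Let $\mathcal K$ be the groupoid on $\mathcal R$ whose arrows $U\to V$ are the elements $h\in\widetilde{\mathcal L}$ with $U^h=V$. Apply 3.4 with $\phi(f,U)=f$. Define $\beta:\mathcal L^+\to\widetilde{\mathcal L}$ to be the identity on $\mathcal L$, and to send a new arrow $\gamma$ to $\Phi(\gamma)=\widetilde\Pi(\widehat\gamma)$. Then $g\beta=\Phi(g_U)$ whenever $U\le S_g$, so $\beta$ is a homomorphism by (2).

By 1.4, applied to $\mathcal L\subseteq\widetilde{\mathcal L}$, each element of $\widetilde{\mathcal L}$ has the form $\widetilde\Pi(w)=\Pi^+(w)\beta$ with $w\in\mathbf W(\mathcal L)$. So $\beta$ is surjective.

Let $\gamma=(U,m,V)$ be new, and set $h=\gamma\beta$. Then $U^h=V$ and $x_U^{-1}hx_V=m$. If $h$ were in $\mathcal L$, this would say that $\gamma=h_U$. Hence $h\notin\mathcal L$. So $S_h\notin\Delta$, which forces $S_h=U$, and $h$ determines $U$, $V$ and $m$. Thus $\beta$ is injective and preserves each $S_g$ and $c_g$. It therefore preserves each $S_v$, and maps $\mathbf D^+$ onto the domain of $\widetilde\Pi$. ∎

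## Section 4: Partial normal subgroups

We keep the notation of Section 3.

**Theorem 4.1.** *(a) Every $\mathcal N\trianglelefteq\mathcal L$ equals $\mathcal N^+\cap\mathcal L$ for some $\mathcal N^+\trianglelefteq\mathcal L^+$.*

*(b) If $\mathcal M_1,\mathcal M_2\trianglelefteq\mathcal L^+$ and $\mathcal M_1\cap\mathcal L\subseteq\mathcal M_2$, then $\mathcal M_1\subseteq\mathcal M_2$.*

Let $\mathcal N\trianglelefteq\mathcal L$, and set $T=S\cap\mathcal N$. For $P\in\Delta$, a *splitting of $g$ over $P$* is a pair $(n,h)\in\mathcal N\times N_{\mathcal L}(T)$ with $P\le S_{(n,h)}$ and $nh=g$. The next lemma holds in any locality satisfying (PL3).

**Lemma 4.2.**

*(a) If $T\le S_h$, then $T^h=T$. If $n\in\mathcal N$ and $X\le S_n$, then $X^nT=XT$. In particular, $n$ normalizes $X$ if $T\le X\le S_n$.*

*(b) If $(n,h)$ splits $g$ over $P$, and $(n',h')$ splits $g'$ over $P^g$, then $gg'$ has a splitting over $P$ with second entry $hh'$.*

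*(c) Every $g\in\mathcal L$ has a splitting over $S_g$.*

*Proof.* (a) We have $T^h\le T$ by normality, and the two groups have equal dimension. So $T\le(T^h)^\star\le S_{h^{-1}}$, and $T^{h^{-1}}\le T$ also. For $x\in S_n$, the word $(x^{-1},n^{-1},x,n)$ is in $\mathbf D$ via $((S_n)^n)^x$. Hence $x^{-1}x^n=(n^{-1})^xn\in T$, which gives $X^nT=XT$.

(b) By (a), $(P^g)^{n'}\le P^gT\le S_{h^{-1}}$. So $(n,h,n',h^{-1},h,h')\in\mathbf D$ via $P$, and $(n(hn'h^{-1}),\,hh')$ is the required splitting.

(c) We use downward induction on the dimension of $P=S_g$. If $T\le P$, take $(\mathbf 1,g)$. Otherwise, let $P_0$ be a fully normalized conjugate of $P$. By 2.3, choose $x$ and $y$ with
$$N_S(P)\le S_x,\qquad N_S(P^g)\le S_y,\qquad P^x=P_0=(P^g)^y.$$
Set $m=x^{-1}gy\in N_{\mathcal L}(P_0)$, $K=\mathcal N\cap N_{\mathcal L}(P_0)$ and $B=N_T(P_0)$. By (a), $T\not\le P_0$. Then $B\not\le P_0$, by (PL3) applied in $P_0T$.

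Now $B^m\le K$. By 2.2 and 1.1(e), applied to the group $KN_S(P_0)$, there is $k\in K$ with $B^{mk}\le S$. The groups $S_x$, $S_{mk}$ and $S_{y^{-1}}$ each properly contain a conjugate of $P\in\Omega$, so have greater dimension than $P$. By induction, (c) holds for $x$, $mk$ and $y^{-1}$. It holds trivially for $k^{-1}\in\mathcal N$. Since $(x,mk,k^{-1},y^{-1})$ is in $\mathbf D$ via $P$ and has product $g$, part (b) completes the proof. ∎

*Proof of 4.1(a).* Define subgroups
$$K_P=\mathcal N\cap N_{\mathcal L}(P)\quad(P\in\Delta),\qquad K_U=\{g\in N_{\mathcal L^+}(U)\mid g^{x_U}\in\mathcal N\}\quad(U\in\mathcal R).$$
For all $P\in\Delta\cup\mathcal R$ and all $g\in\mathcal L^+$ with $P\le S_g$, we have
$$(K_P)^g=K_{P^g}\qquad\text{and}\qquad K_P\cap\mathcal L=\mathcal N\cap N_{\mathcal L}(P).$$
For $P\in\Delta$ this is clear. For $P=U$, the first equality holds because $\mathcal N\cap M\trianglelefteq M$. The second holds because $f^{x_U}$ is already defined in $\mathcal L$ when $f\in N_{\mathcal L}(U)$. There is thus a groupoid $\mathcal K$ on $\Delta\cup\mathcal R$ whose arrows $P\to P'$ are the cosets $K_Ph$, where $h\in\mathcal L^+$ and $P^h=P'$.

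Set $\overline U=UT$, which lies in $\Delta\cup\mathcal R$ by admissibility. For $f\in\mathcal L$ with $U\le S_f$, take a splitting $(n,h)$ of $f$ over any $P\in\Delta$ containing $U$. By 4.2(a), $(UT)^h=U^fT$, and we put
$$\phi(f,U)=K_{UT}\,h:\ UT\to U^fT.$$
To see that this is well defined, compare $(n,h)$ with a fixed splitting $(n_0,h_0)$ over $S_f$. The word $(n^{-1},f,h_0^{-1})$ is in $\mathbf D$ via $P^n$, and its product is both $hh_0^{-1}$ and $n^{-1}n_0$. So $hh_0^{-1}\in\mathcal N\cap N_{\mathcal L}(UT)\le K_{UT}$.

By 4.2(b), $\phi$ satisfies the hypothesis of 3.4. Let $\Phi:\mathcal G\to\mathcal K$ be the resulting functor. By 4.2(a), $\phi(f,U)$ is an identity arrow if and only if $h\in\mathcal N$, that is, if and only if $f\in\mathcal N$.

Let $\mathcal N^+$ consist of $\mathcal N$ and the new arrows that $\Phi$ sends to identities. Then $\mathcal N^+\cap\mathcal L=\mathcal N$, and for all $g\in\mathcal L^+$ and all $U\le S_g$,
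$$g\in\mathcal N^+\iff\Phi(g_U)\text{ is an identity.}$$
With (2), this shows that $\mathcal N^+$ is a partial subgroup.

Finally, let $n\in\mathcal N^+$ and $v=(g^{-1},n,g)\in\mathbf D^+$. If $v\in\mathbf D$, then $n^g\in\mathcal N$. Otherwise $S_v\in\mathcal R$. Setting $U=(S_v)^{g^{-1}}$ and $V=U^n$, the arrow of $v$ is $(g_U)^{-1}n_U\,g_V$. Here $\Phi(n_U)$ is an identity, so $UT=VT$, and it suffices to show that $\Phi(g_U)=\Phi(g_V)$. This is trivial if $U=V$. If $U\ne V$, then $S_g$ properly contains $U$, so $g\in\mathcal L$. Both arrows then equal $K_{UT}h$, where $h$ is the second entry of a splitting of $g$ over $S_g$. Thus $n^g\in\mathcal N^+$. ∎

*Proof of 4.1(b).* Set $\mathcal M=\mathcal M_1\cap\mathcal M_2$ and $T=S\cap\mathcal M$. As $S\subseteq\mathcal L$, we have $T=S\cap\mathcal M_1$. Let $g\in\mathcal M_1$. By 4.2(c), applied to $\mathcal M\trianglelefteq\mathcal L^+$, we can write $g=nh$ with $n\in\mathcal M$ and $T\le S_h$. Then $h=n^{-1}g\in\mathcal M_1$, and it suffices to show that $h\in\mathcal M_2$.

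This is the hypothesis if $h\in\mathcal L$. Otherwise $S_h=U\in\mathcal R$, and $h$ normalizes $U$ by 4.2(a), applied to $\mathcal M_1$. So $h^{x_U}$ lies in $\mathcal M_1\cap M\subseteq\mathcal M_1\cap\mathcal L\subseteq\mathcal M_2$. Conjugating back gives $h\in\mathcal M_2$. ∎

## Section 5: Theorem A

Let $\mathcal L$ and $\Delta^+$ be as in Theorem A1. Set $r=\dim S$, and define
$$\Delta_d=\Delta\cup\{P\in\Delta^+\mid\dim P\ge d\}\qquad(0\le d\le r+1).$$
These sets are $\mathcal F$-closed, with $\Delta_{r+1}=\Delta$ and $\Delta_0=\Delta^+$. Let $U\in\Omega$ lie in $\Delta_d\setminus\Delta_{d+1}$. Then $\dim U=d$, and any subgroup of $S$ properly containing a conjugate of $U$ lies in $\Delta^+$ and has dimension greater than $d$. So $U$ is admissible with respect to $\Delta_{d+1}$.

*Proof of Theorem A1.* Starting from $\mathcal L_{r+1}=\mathcal L$, apply 3.2(a) repeatedly to obtain proper localities $(\mathcal L_d,\Delta_d,S)$, each an expansion of the one before. No step changes $\mathcal F$ or $\Omega$. Hence no step changes dimensions or $\mathcal F^s$, and Hypothesis 3.1 holds at every stage.

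Set $\mathcal L^+=\mathcal L_0$. By 1.4, every element of $\mathcal L^+$ is the product of a word in $\mathcal L$. This proves (a), and shows that a homomorphism defined on $\mathcal L^+$ is determined by its restriction to $\mathcal L$.

Let $\widetilde{\mathcal L}$ be as in (b). By 1.1(d), each $\widetilde{\mathcal L}|_{\Delta_d}$ satisfies (PL2). It is a locality on $\mathcal F$, since it lies between $\mathcal L$ and $\widetilde{\mathcal L}$. Once $\mathcal L_{d+1}$ has been identified with $\widetilde{\mathcal L}|_{\Delta_{d+1}}$, part (b) of 3.2 extends the identification to an isomorphism $\mathcal L_d\to\widetilde{\mathcal L}|_{\Delta_d}$. At $d=0$ this gives (b). ∎

*Proof of Theorem A2.* By A1(b), we may take $\mathcal L^+$ to be the locality just constructed. Intersection with $\mathcal L_{d+1}$ sends partial normal subgroups of $\mathcal L_d$ to partial normal subgroups of $\mathcal L_{d+1}$. By 4.1 this map is bijective, and both it and its inverse preserve inclusion. The composite of these maps is intersection with $\mathcal L$. Since $S\subseteq\mathcal L$, it does not change the intersection with $S$. ∎
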